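\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Waring's problem for linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P05, 11P55, 20G35, 60B15}

\begin{abstract}
We solve Waring's problem for polynomials on thin groups. If a semigroup in $\GL_N(\Z)$ has semisimple Zariski closure, then the absolute values taken on it by any unbounded integer polynomial form an asymptotic basis of finite order for the multiples of their greatest common divisor. No lower bound on the growth of the semigroup is assumed. When signs are allowed, we determine all subgroups of $\GL_N(\Z)$ for which the corresponding statement holds.
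\end{abstract}
\maketitle

\section{Introduction}
In this paper we prove a version of the Hilbert--Waring theorem in which the variable runs over a group of integer matrices, however thin that group is. The main input is the equidistribution theory of random walks on tori. We begin with the setting.

Let $\Gamma$ be a subsemigroup of $\GL_N(\Z)$. Its Zariski closure $\G$ is an algebraic group defined over $\Q$, and we write $\G^\circ$ for the identity component. For a polynomial $f\in\Z[x_{ij}]$ in the matrix entries, put
\[
A(\Gamma,f):=\{|f(\gamma)| : \gamma\in\Gamma\}.
\]
We call an infinite set $A$ of non-negative integers a \emph{basis} if there is a $k$ such that every sufficiently large multiple of $\gcd(A)$ is a sum of at most $k$ elements of $A$. By Waring's problem for $(\Gamma,f)$ we mean the question whether $A(\Gamma,f)$ is a basis.

If $\Gamma$ is generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, this is the classical problem, solved by Hilbert \cite{Hi} for powers and by Kamke \cite{Kam} for polynomials. If $\Gamma$ is generated by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $f$ is the trace, there are only $O(\log X)$ values up to $X$, and the answer is negative. For thin groups without unipotent elements, the affirmative answers that we know of come from Schnirelmann's theorem, in cases where $A(\Gamma,f)$ itself has positive density.

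The standard example is the set $D_{\mathcal A}$ of denominators of the finite continued fractions with partial quotients in a finite alphabet $\mathcal A$. Let $\delta_{\mathcal A}$ be the Hausdorff dimension of the associated Cantor set. Bourgain and Kontorovich \cite{BK} proved that $D_{\mathcal A}$ contains almost every admissible integer when $\delta_{\mathcal A}$ is close to $1$. Huang \cite{Hu} extended this to $\delta_{\mathcal A}>5/6$, and Kan \cite{Kan} obtained positive density for $\mathcal A=\{1,2,3,4\}$. The recent preprints \cite{Sh,Z} on Zaremba's conjecture concern very large alphabets. But $D_{\mathcal A}$ has only $O(X^{2\delta_{\mathcal A}})$ elements up to $X$, so no result of this kind can hold when $\delta_{\mathcal A}<1/2$. As far as we know, it has been open even whether $D_{\{1,2\}}$ is a basis. The closest results for very sparse sets concern base $b$ digits. Bell, Hare and Shallit \cite{BHS} characterized the automatic sets that are bases, and Green \cite{G} solved Waring's problem for integers with two permitted digits.

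Our main result is the following.

\begin{thm}\label{t:main}
Let $\Gamma$ be a subsemigroup of $\GL_N(\Z)$ such that $\G^\circ$ is semisimple, and let $f\in\Z[x_{ij}]$ be unbounded on $\Gamma$. Then $A(\Gamma,f)$ is a basis.
\end{thm}

\begin{cor}\label{c:examples}
\begin{enumerate}
\item Let $\mathcal A$ have at least two letters and let $j\ge1$. There is a $k$ such that every large integer is a sum of at most $k$ $j$-th powers of elements of $D_{\mathcal A}$.
\item The absolute values of the traces of any non-elementary subgroup of $\SL_2(\Z)$ form a basis.
\end{enumerate}
\end{cor}

In the ``easier'' Waring problem the summands may carry signs. Here we can treat every group.

\begin{thm}\label{t:signed}
For a subgroup $\Gamma$ of $\GL_N(\Z)$ the following are equivalent.
\begin{enumerate}
\item $\G^\circ$ has no non-trivial algebraic character over $\mathbb C$.
\item For every $f\in\Z[x_{ij}]$ unbounded on $\Gamma$ there is a $k$ such that every multiple of $\gcd f(\Gamma)$ is a sum of at most $k$ numbers $\pm f(\gamma)$, $\gamma\in\Gamma$.
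\end{enumerate}
\end{thm}

The same arguments give a negative solution of Hilbert's tenth problem with unknowns in $\Gamma$. Hieronymi, Walsberg and Xu \cite{HWX} showed that $\Z$ is first-order definable in the real field expanded by a discrete linear group that is not virtually abelian. Our definition of $\Z$ is by polynomial equations alone.

\begin{cor}\label{c:H10}
Let $\Gamma$ be a subgroup of $\GL_N(\Z)$ such that $\G^\circ$ is neither trivial nor a torus. No algorithm decides whether an integer polynomial in the entries of finitely many unknown matrices has a zero with all unknowns in $\Gamma$.
\end{cor}

\begin{remark}
\begin{enumerate}
\item We do not estimate $k$. It cannot be bounded in terms of $\G$ and $f$, since for $D_{\mathcal A}$ it is at least $1/(2\delta_{\mathcal A})$.
\item If $\G^\circ$ has no non-trivial character but has a non-trivial unipotent radical, we prove only the statement with signs.
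\end{enumerate}
\end{remark}

We now describe the proof of Theorem~\ref{t:main}. As in Linnik's solution of the classical problem \cite{L}, we combine Schnirelmann's theorem with a mean value estimate of the correct order of magnitude. We prove that estimate for matrix coefficients.

\begin{thm}\label{t:mean}
Let $\mu$ be a finitely supported probability measure on $\GL_d(\Z)$. Suppose that the Zariski closure $\HH$ of the group generated by its support is connected and semisimple, and fixes no non-zero vector. Let $v\in\Z^d$ and $\ell\in(\Z^d)^*$ be such that their $\HH(\R)$-orbits span $\R^d$ and its dual.

Then there are $K\ge1$ and $k\in\mathbb N$ with the following property. For every large $X$ there is a function $\nu:\Z\to[0,\infty)$ with
\[
\sum_x\nu(x)\ge\frac12,\qquad \int_0^1\Big|\sum_x\nu(x)e(\theta x)\Big|^{2k}d\theta\ll\frac1X,
\]
such that each $x$ in its support satisfies $X/2\le|x|\le2KX$ and equals $\ell(gv)$ for some $g$ in the semigroup generated by the support of $\mu$.
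\end{thm}

The analytic input is a theorem of He and de Saxc\'e \cite{HS}. It extends the work of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}, and rests on the expansion theorem of Salehi Golsefidy and Varj\'u \cite{SV}. Applied to a walk of fixed length, it gives a mean value estimate with a loss of $X^{o(1)}$, and Schnirelmann's argument tolerates no loss. We therefore sum over the times at which the matrix coefficient has size about $X$. For each frequency we use the randomness of only the last $m$ steps, with $m$ adapted to the frequency. This requires control of the walk backwards from such a time, which is Lemma~\ref{l:back}. A further point is that the major arcs need not be centered at rational numbers when $\HH(\R)$ has compact factors.

Letting $\G$ act on functions by $(R_gf)(x)=f(xg)$, we then deduce the following statement, from which all the results above are derived.

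\begin{thm}\label{t:density}
Let $\Gamma$ be a subsemigroup of $\GL_N(\Z)$ with connected Zariski closure $\G$, and let $f\in\Z[x_{ij}]$ be non-constant on $\G$. Suppose that $\G$ acts through a semisimple group on the span of the right translates of $f|_\G$. Then for some $k$ the set of sums of $k$ elements of $A(\Gamma,f)$ has positive lower density.
\end{thm}

Throughout, $e(x)=e^{2\pi ix}$. For $y\in\Q^d$, $\den(y)$ is the least $q\ge1$ with $qy\in\Z^d$. The letter $c$ denotes positive constants that may change from line to line. These and the implied constants may depend on $\mu,v,\ell$ and on fixed auxiliary parameters. They never depend on $X$, on a frequency, or on the number of steps of the walk.

\section{The semisimple case I.}\label{s:walk}
In this section and the next we keep the hypotheses of Theorem~\ref{t:mean}. Here we collect the estimates for walks of fixed length. Let $g_1,g_2,\dots$ be independent with law $\mu$, and put
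\[
\gamma_n=g_n\cdots g_1,\qquad \Phi_n(x)=\EE\,e(\ell(\gamma_nx))\quad(x\in\R^d).
\]

Fix a decomposition of $\R^d$ into simple $\HH(\R)$-modules. Grouping the summands by their top Lyapunov exponent, we get
\[
\R^d=V_0\oplus V_1\oplus\dots\oplus V_r,
\]
where $V_0$ has exponent $0$ and $V_1,\dots,V_r$ have exponents $\lambda_1>\dots>\lambda_r>0$. By a theorem of Furstenberg, $V_0$ is the sum of all simple submodules on which $\HH(\R)$ acts through a compact group (see \cite[\S1]{HS}).

\begin{lem}\label{l:liouville}
We have $V_0\cap\Q^d=0$. There is $b\ge1$ such that, if $Y$ is $V_0$ or $V_0+\R v$, then $\dist(p,Y)\gg\|p\|^{-b}$ for all $p\in\Z^d\setminus Y$.
\end{lem}
\begin{proof}
An integer vector in $V_0$ has a bounded, hence finite, orbit under the group generated by the support of $\mu$. As $\HH$ is connected, the vector is fixed by $\HH$, so it is zero.

The space $V_0\otimes\mathbb C$ is a sum of isotypic components of $\HH$, so it is defined over $\overline\Q$. Thus $Y$ is cut out by finitely many linear forms with algebraic coefficients. If $p\notin Y$, one of these forms is non-zero at $p$, and Liouville's inequality gives the bound.
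\end{proof}

In particular $r\ge1$, and we write $\lambda=\lambda_1$. Choose a Euclidean norm on each simple summand, invariant under $\HH(\R)$ if the summand lies in $V_0$. Let $\|w\|$ be the maximum of the norms of the components of $w$, and let $\rho(w)$ be the norm of the projection of $w$ to $V_1$. Since the orbit of $v$ spans $\R^d$, we have $\rho(v)>0$, and we scale the norm so that $\rho(v)=1$. Call $w$ \emph{dominant} if $\rho(w)=\|w\|>0$.

Call a vector \emph{resonant} if it lies in $\Q^d\oplus V_0$. The \emph{height} of a resonant vector $\xi=y+u$, with $y\in\Q^d$ and $u\in V_0$, is
\[
h(\xi)=\max(\den(y),\|u\|).
\]
Note that $\gamma_n\xi$ is resonant and has the same height as $\xi$.

We quote two results. The first is the large deviation principle for strongly irreducible random walks \cite[Chapter 14]{BQ}. It applies to each simple summand $W$ because $\HH$ is connected. If $\lambda_W$ is the exponent of $W$, it says that for every $\omega>0$, uniformly in non-zero $w\in W$,
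\begin{equation}\label{e:LD}
\PP\big(\big|\log\|\gamma_mw\|-\log\|w\|-\lambda_Wm\big|>\omega m\big)\ll e^{-cm}.
\end{equation}
The second is \cite[Theorem 1.1]{HS} for the frequency $\ell$. The exceptional subspace that appears there is zero in our case, because $\HH$ is connected and the orbit of $\ell$ spans the dual space.

\begin{thm}[He--de Saxc\'e]\label{t:HS}
For each $\eta\in(0,1)$ there is $C=C(\eta)\ge1$ with the following property. Let $x\in\R^d$, $0<t<1/2$ and $n\ge C\log(1/t)$. If $|\Phi_n(x)|\ge t$, then $x=\xi+z_1+\dots+z_r$, where $\xi$ is resonant, $h(\xi)\le t^{-C}$, $z_i\in V_i$ and $\|z_i\|\le e^{-(1-\eta)\lambda_in}$.
\end{thm}

Put $\kappa=\min(1,\lambda_r/(12b))$. It will matter that $\kappa$ does not depend on $\eta$.

\begin{lem}\label{l:near}
Let $0<\eta<1/2$ and $C=C(\eta)$, and let $m$ be large. Let $\xi$ be resonant with $h(\xi)\le e^{\kappa m}$, and let $z\in\R^d$ satisfy $\|z\|\le e^{-\lambda m/2}$. If $e^{-\kappa m/C}\le t<1/2$ and $|\Phi_m(\xi+z)|\ge t$, then
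\[
h(\xi)\le2t^{-C}\qquad\text{and}\qquad\rho(z)\le e^{-(1-\eta)\lambda m}.
\]
\end{lem}
\begin{proof}
Theorem~\ref{t:HS} gives $\xi+z=\xi'+z'$, where $h(\xi')\le t^{-C}\le e^{\kappa m}$ and $z'\in V_1\oplus\dots\oplus V_r$ satisfies $\|z'\|\le e^{-\lambda_rm/2}$ and $\rho(z')\le e^{-(1-\eta)\lambda m}$. Write $\xi=y+u$ and $\xi'=y'+u'$, and let $q=\den(y)\den(y')$. The integer vector
\[
p=q(y-y')=q(u'-u+z'-z)
\]
satisfies $\|p\|\le4e^{3\kappa m}$ and $\dist(p,V_0)\le2e^{2\kappa m-\lambda_rm/2}$. Since $(2+3b)\kappa<\lambda_r/2$, Lemma~\ref{l:liouville} forces $p=0$. Hence $y=y'$ and $u+z=u'+z'$. Projecting to $V_0$ gives $\|u\|\le\|u'\|+1$, and projecting to $V_1$ gives $\rho(z)=\rho(z')$.
\end{proof}

Several simple summands may share the top exponent. The next lemma shows that their contributions to $\ell$ rarely cancel.

\begin{lem}\label{l:small}
For every $\omega>0$, uniformly in dominant $w$,
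\[
\PP\big(\big|\log|\ell(\gamma_mw)|-\log\rho(w)-\lambda m\big|>\omega m\big)\ll e^{-cm},
\]
where $\log0=-\infty$.
\end{lem}
\begin{proof}
We may assume that $\|w\|=1$ and $\omega\le\lambda/2$. The upper tail is bounded by \eqref{e:LD}. For the lower tail put $s_0=e^{-(\lambda-\omega)m}$. By Esseen's concentration inequality,
\[
\PP\big(|\ell(\gamma_mw)|\le1/s_0\big)\ll\frac1{s_0}\int_0^{s_0}|\Phi_m(sw)|\,ds.
\]
The range $s\le e^{-\omega m/2}s_0$ contributes at most $e^{-\omega m/2}$. In the remaining range we have $\|sw\|\le e^{-\lambda m/2}$ and $\rho(sw)>e^{-(\lambda-\omega/2)m}$. There Lemma~\ref{l:near}, with $\xi=0$ and $\eta=\omega/(2\lambda)$, gives $|\Phi_m(sw)|<e^{-\kappa m/C}$ for large $m$.
\end{proof}

Let $\mathcal R$ be the set of $\alpha\in\R$ such that $\alpha v$ is resonant. These numbers will be the centers of the major arcs. If $V_0=0$ then $\mathcal R=\Q$.

\begin{lem}\label{l:centers}
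\begin{enumerate}
\item For $Q\ge1$ there are $O(Q^{2d+1})$ numbers $\alpha\in\mathcal R\cap[-1,2]$ with $h(\alpha v)\le Q$.
\item For each $\delta\in(0,\lambda)$ there is $c>0$ with the following property. If $n$ is large, $\theta\in[-1,2]$ and $|\Phi_n(\theta v)|\ge e^{-cn}$, then there is $\alpha\in\mathcal R$ with $h(\alpha v)\le e^{\delta n}$ and $|\theta-\alpha|\le e^{-(\lambda-\delta)n}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\alpha v=y+u$, then $\den(y)\le Q$ and $\|y\|\ll Q$. This leaves $O(Q^{2d+1})$ choices for $y$, and $y$ determines $\alpha$ because $v\notin V_0$.

(2) Apply Theorem~\ref{t:HS} with $\eta=\delta/(2\lambda)$ and $t=e^{-cn}$, where $c\le1/C$, and put $T=e^{cCn}$. We obtain $\theta v=y+u'+z$, where $y\in\Q^d$, $u'\in V_0$, $h(y+u')\le T$, $\|z\|\le e^{-\lambda_rn/2}$ and $\rho(z)\le e^{-(\lambda-\delta)n}$. The integer vector $p=\den(y)y$ has norm $O(T^2)$ and lies within $Te^{-\lambda_rn/2}$ of $V_0+\R v$. If $c$ is small enough, Lemma~\ref{l:liouville} shows that $p\in V_0+\R v$.

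So $\alpha v=y+u$ for some $\alpha\in\R$ and $u\in V_0$, and then $(\theta-\alpha)v=u'-u+z$. Projecting to $V_1$ gives $|\theta-\alpha|=\rho(z)$. Projecting to $V_0$ then gives $\|u\|\le T+1$, which is at most $e^{\delta n}$ when $c$ is small.
\end{proof}

\section{The semisimple case II.}\label{s:mean}
In this section we prove Theorem~\ref{t:mean}. Put
\[
w_n=\gamma_nv,\qquad S_n=\log\rho(w_n),\qquad F_n=\ell(w_n).
\]
Fix $B\ge\lambda$ such that $g$ and $g^{-1}$ have operator norm at most $e^B$ for all $g$ in the support of $\mu$. Then $S_0=0$ and $|S_{n+1}-S_n|\le B$. We also fix
\[
M=\max(1/\kappa,\,8/\lambda),\qquad\eps=\frac1{4M},\qquad\delta_0=\frac1{6\lambda M}=\frac{2\eps}{3\lambda}.
\]
Thus $\eps\le\lambda/32$ and $\delta_0\le1/48$.

Let $X$ be large, $L=\log X$, and
\[
I=\{n\in\mathbb N:|L-\lambda n|\le\eps n/4\}\subseteq[L/(2\lambda),\,2L/\lambda].
\]
Let $\mathcal G$ be the event that, for every $i\ge L/(4B)$, the vector $w_i$ is dominant and $|S_i-\lambda i|\le\eps i/8$. Applying \eqref{e:LD} to the non-zero components of $v$ and summing over $i$, we get
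\begin{equation}\label{e:good}
1-\PP(\mathcal G)\ll X^{-c}.
\end{equation}

\begin{lem}\label{l:renewal}
For every interval $J\subset\R$ we have $\sum_{n\ge0}\PP(S_n\in J)\ll1+|J|$.
\end{lem}
\begin{proof}
We may assume that $|J|=1$. Let $\tau$ be the first time with $S_\tau\in J$. Conditionally on $\tau<\infty$ and on the walk up to time $\tau$, \eqref{e:LD} shows that $|S_{\tau+m}-S_\tau|\le1$ has probability $O(e^{-cm})$. Summing over $m$ proves the lemma.
\end{proof}

\begin{lem}\label{l:mass}
There is $K\ge1$ such that, for all large $X$, with probability at least $1/2$ there is $n\in I$ with $X\le|F_n|\le KX$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:small} we can fix $m_0$ such that $\PP(|\ell(\gamma_{m_0}w)|<\rho(w))\le1/4$ for every dominant $w$. Let $\tau$ be the first time with $S_\tau\ge L$. It is almost surely finite, $\tau\ge L/B$, and $S_\tau\le L+B$. On $\mathcal G$ the vector $w_\tau$ is dominant and $|L-\lambda\tau|\le B+\eps\tau/8$. Hence on $\mathcal G$ we have $\tau+m_0\in I$ and
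\[
|F_{\tau+m_0}|\le\|\ell\|e^{B(m_0+1)}X.
\]
By the strong Markov property, the probability that $w_\tau$ is dominant and $|F_{\tau+m_0}|<X$ is at most $1/4$. The lemma now follows from \eqref{e:good}.
\end{proof}

Fix a smooth function $\psi:\R\to[0,1]$ that equals $1$ on $1\le|x|\le K$ and is supported in $1/2\le|x|\le2K$. Define
\[
\nu(x)=\psi(x/X)\sum_{n\in I}\PP(F_n=x)
\]
and
\[
\sigma(\theta)=\sum_x\nu(x)e(\theta x)=\sum_{n\in I}\EE\big[\psi(F_n/X)e(\theta F_n)\big].
\]
The support of $\nu$ is as required in Theorem~\ref{t:mean}, and $\sigma(0)\ge1/2$ by Lemma~\ref{l:mass}. We shall use the formula $\psi(x)=\int\hat\psi(s)e(sx)\,ds$, in which $\hat\psi$ decays faster than any power.

Let $\Omega_n$ be the event $X/2\le|F_n|\le2KX$. For $m\le n$, let $E_{n,m}$ be the event that
\[
w_{n-m}\text{ is dominant}\qquad\text{and}\qquad|S_{n-m}-L+\lambda m|\le\eps m.
\]
It depends only on the first $n-m$ steps. The next lemma says that if $F_n$ has size $X$, then $m$ steps earlier the walk had about the expected size. The error is independent of $X$, although we sum over $n$.

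\begin{lem}\label{l:back}
For $1\le m\le L/(5\lambda)$ we have
\[
\sum_{n\in I}\PP(\Omega_n\setminus E_{n,m})\ll e^{-cm}\qquad\text{and}\qquad\sum_{n\in I}\PP(E_{n,m})\ll m.
\]
\end{lem}
\begin{proof}
The second bound follows from Lemma~\ref{l:renewal}. In the first sum, the complement of $\mathcal G$ contributes $O(LX^{-c})$ by \eqref{e:good}. This is acceptable because $m\ll L$.

Suppose that $\mathcal G$ holds, let $n\in I$, and put $j_0=\lfloor n/2\rfloor$, so that $j_0\ge m$. For $j\le j_0$ we have $n-j\ge L/(4B)$, so $w_{n-j}$ is dominant. Moreover $E_{n,j_0}$ holds, since
\[
|S_{n-j_0}-L+\lambda j_0|\le\eps(n-j_0)/8+\eps n/4\le\eps j_0.
\]
If $E_{n,m}$ fails, there is therefore a $j$ with $m\le j<j_0$ such that $E_{n,j}$ fails and $E_{n,j+1}$ holds. For this $j$,
\begin{equation}\label{e:edge}
w_{n-j}\text{ is dominant}\qquad\text{and}\qquad\eps j<|S_{n-j}-L+\lambda j|\le\eps j+3B.
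\end{equation}

For fixed $j$, condition \eqref{e:edge} places $S_{n-j}$ in one of two intervals of length $3B$ that do not depend on $n$. By Lemma~\ref{l:renewal}, the sum over $n$ of its probability is $O(1)$. If both \eqref{e:edge} and $\Omega_n$ hold, then
\[
\big|\log|F_n|-S_{n-j}-\lambda j\big|>\eps j-\log(2K).
\]
Conditionally on the first $n-j$ steps, this has probability $O(e^{-cj})$ by Lemma~\ref{l:small}. Summing over $j\ge m$ finishes the proof.
\end{proof}

\begin{prop}\label{p:major}
Let $\theta=\alpha+\beta$ with $\alpha\in\mathcal R$, and put $Q=\max(h(\alpha v),X|\beta|)$. If $Q\le X^{\delta_0}$, then $|\sigma(\theta)|\ll Q^{-c}$.
\end{prop}
\begin{proof}
Lemma~\ref{l:back} with $m=1$ gives $|\sigma(\theta)|\le\sigma(0)\ll1$, so we may assume that $Q$ is large. Let $m=\lceil M\log Q\rceil$, which is at most $L/(5\lambda)$. Using Lemma~\ref{l:back} and conditioning on the first $n-m$ steps, we get
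\begin{equation}\label{e:split}
\sigma(\theta)=\sum_{n\in I}\EE\Big[\mathbf 1_{E_{n,m}}\int\hat\psi(s)\,\Phi_m\big((\theta+s/X)w_{n-m}\big)\,ds\Big]+O(e^{-cm}).
\end{equation}
Let $\eta=\eps/\lambda$, $C=C(\eta)$ and $t=Q^{-1/(2C)}$. We claim that on $E_{n,m}$, for $|s|\le Q/2$, the value of $\Phi_m$ in \eqref{e:split} has modulus less than $t$.

Its argument is $\xi+z$, where $\xi=\gamma_{n-m}(\alpha v)$ and $z=(\beta+s/X)w_{n-m}$. The vector $\xi$ is resonant, and $h(\xi)=h(\alpha v)\le Q\le e^{\kappa m}$. Since $w_{n-m}$ is dominant and $Q\le e^{\lambda m/8}$,
\[
\|z\|\le\tfrac32Qe^{-(\lambda-\eps)m}\le e^{-\lambda m/2}.
\]
Also $e^{-\kappa m/C}\le t<1/2$. If the claim fails, Lemma~\ref{l:near} therefore gives
\[
h(\alpha v)\le2Q^{1/2}\qquad\text{and}\qquad\rho(z)\le e^{-(\lambda-\eps)m}.
\]
The first inequality forces $Q=X|\beta|$. Hence $|\beta+s/X|\ge Q/(2X)$, and so $\rho(z)\ge\frac12Qe^{-(\lambda+\eps)m}$. The second inequality now yields $Q\le2e^{2\eps m}\ll Q^{1/2}$, which is false for large $Q$. This proves the claim.

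The range $|s|>Q/2$ contributes $O(1/Q)$ to the integral in \eqref{e:split}. By the second bound in Lemma~\ref{l:back}, we conclude that
\[
|\sigma(\theta)|\ll m(t+1/Q)+e^{-cm}\ll Q^{-c}.\qedhere
\]
\end{proof}

Let $\mathfrak M$ be the set of $\theta\in[0,1]$ that can be written as in Proposition~\ref{p:major} with $Q\le X^{\delta_0}$.

\begin{prop}\label{p:minor}
For $\theta\in[0,1]\setminus\mathfrak M$ we have $|\sigma(\theta)|\ll X^{-c}$.
\end{prop}
\begin{proof}
We have
\[
\sigma(\theta)=\sum_{n\in I}\int_{|s|\le X^{\delta_0/2}}\hat\psi(s)\,\Phi_n\big((\theta+s/X)v\big)\,ds+O(1/X).
\]
Let $c$ be given by Lemma~\ref{l:centers}(2) for $\delta=\eps/20$. It suffices to show that $|\Phi_n|<e^{-cn}$ throughout this expression. If this fails for some $n$ and $s$, there is $\alpha\in\mathcal R$ such that both $h(\alpha v)$ and $X|\theta+s/X-\alpha|$ are at most
\[
e^{(\delta+\eps/4)n}\le X^{3\eps/(5\lambda)}=X^{9\delta_0/10}.
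\]
Then $X|\theta-\alpha|\le X^{\delta_0}$, so $\theta\in\mathfrak M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mean}]
By Lemma~\ref{l:centers}(1), the $\theta\in\mathfrak M$ that have a representation with $Q\le X^{\delta_0}$ and $2^j\le Q<2^{j+1}$ form a set of measure $O(2^{(2d+2)j}/X)$. Propositions~\ref{p:major} and~\ref{p:minor} give
\[
\int_0^1|\sigma(\theta)|^{2k}d\theta\ll_k X^{-2kc}+\frac1X\sum_{j\ge0}2^{(2d+2-2kc)j}.
\]
This is $O(1/X)$ as soon as $kc>d+1$.
\end{proof}

\section{The semisimple case III.}
We now pass from matrix coefficients to polynomials and prove Theorem~\ref{t:main}. The first two lemmas are standard.

\begin{lem}\label{l:finite}
If a semigroup $\Delta\subseteq\GL_d(\Z)$ has connected Zariski closure $\HH$, then some finite subset of $\Delta$ generates a Zariski dense subgroup of $\HH$.
\end{lem}
\begin{proof}
For finite $S\subseteq\Delta$, let $\HH_S$ be the identity component of the Zariski closure of the group generated by $S$. Choose $S$ with $\dim\HH_S$ maximal. For $g\in\Delta$ we have $\HH_{S\cup\{g\}}=\HH_S$, so $g$ normalizes $\HH_S$ and has finite order modulo it. Thus $\HH/\HH_S$ is a connected linear $\Q$-group with a dense set of rational points of finite order. Rational matrices of a given size and of finite order have bounded order. So $\HH/\HH_S$ has finite exponent, and is trivial.
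\end{proof}

\begin{lem}\label{l:schnirelmann}
Let $A$ be a set of non-negative integers. If for some $k$ the set $kA$ of sums of $k$ elements of $A$ has positive lower density, then $A$ is a basis.
\end{lem}
\begin{proof}
We may assume that $\gcd(A)=1$. The set $kA\cup\{0,1\}$ has positive Schnirelmann density. By Schnirelmann's theorem \cite[Chapter 7]{N}, there is $s$ such that every $n\ge0$ is a sum of at most $sk$ elements of $A$ and an integer in $[0,s]$. Choose $n_0$ such that each of $n_0,\dots,n_0+s$ is a sum of elements of $A$. Then $n+n_0$ is a sum of boundedly many elements of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:density}]
Let $\Gamma'$ be the group generated by $\Gamma$, and let $V\subset\Q[\G]$ be the span of the $R_\gamma f$ with $\gamma\in\Gamma'$. This is a finite-dimensional representation of $\G$, completely reducible by hypothesis. Its fixed vectors are constant functions. Let $V'$ be the invariant complement of the space of fixed vectors, and write $f=a+f'$ with $a\in\Q$ and $f'\in V'$. Then $f'\ne0$, and the translates of $f'$ span $V'$.

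Let $\Lambda$ be the set of $w\in V'$ with $w(\Gamma')\subseteq\Z$. It is stable under $\Gamma'$. It spans $V'$, because every element of $V'$ is a rational polynomial in the entries. It is discrete, because $\Gamma'$ is Zariski dense. Identify $\Lambda$ with $\Z^d$, let $v=Df'\in\Lambda$ for a suitable integer $D\ge1$, and let $\ell$ be evaluation at the identity. Since $\ell(R_gw)=w(g)$, the translates of $\ell$ span the dual space, and
\begin{equation}\label{e:coefficient}
\ell(R_\gamma v)=D(f(\gamma)-a).
\end{equation}
The image $\HH$ of $\G$ in $\GL(V')$ is connected and semisimple, and fixes no non-zero vector. By Lemma~\ref{l:finite}, there is a measure $\mu$ on the image of $\Gamma$ to which Theorem~\ref{t:mean} applies.

Restrict the resulting $\nu$ to the positive or to the negative integers, so that the restriction $\nu'$ has mass at least $1/4$. By Parseval's identity,
\[
\sum_x(\nu')^{*k}(x)^2\le\sum_x\nu^{*k}(x)^2\ll1/X.
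\]
By the Cauchy--Schwarz inequality, the support of $(\nu')^{*k}$ has $\gg X$ elements. For large $X$, the values $f(\gamma)$ that correspond to the support of $\nu'$ under \eqref{e:coefficient} all have the same sign. So the sums of $k$ elements of $A(\Gamma,f)$ include $\gg X$ distinct integers of size $O(X)$. This holds for every large $X$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The semigroup $\Gamma^\circ=\Gamma\cap\G^\circ$ is Zariski dense in $\G^\circ$. Since $f$ is unbounded on $\Gamma$, it is non-constant on a component $\gamma_0\G^\circ$ with $\gamma_0\in\Gamma$. Put $f_0(x)=f(\gamma_0x)$. Then $A(\Gamma^\circ,f_0)\subseteq A(\Gamma,f)$, and the result follows from Theorem~\ref{t:density} and Lemma~\ref{l:schnirelmann}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:examples}]
A non-elementary subgroup of $\SL_2(\Z)$ is Zariski dense in $\SL_2$, which gives (2). For (1), let $\Gamma$ be the semigroup generated by the matrices $\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$ with $a\in\mathcal A$. Its upper left entries are the elements of $D_{\mathcal A}$. The squares of two distinct generators are hyperbolic and have no common eigenline, so $\G^\circ=\SL_2$. Apply Theorem~\ref{t:main} to $f=x_{11}^j$. The greatest common divisor is $1$, because $D_{\mathcal A}$ contains $a$ and $a^2+1$.
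\end{proof}

\section{The general case.}
In this section $\Gamma$ is an arbitrary subgroup of $\GL_N(\Z)$, and $\Gamma^\circ=\Gamma\cap\G^\circ$. Since $\det^2=1$ on $\G$, every element of $\Q[\G]$ or $\Q[\G^\circ]$ is the restriction of a rational polynomial in the entries. Let $\U$ be the unipotent radical of $\G^\circ$.

Call $A\subseteq\Z$ \emph{full} if there are $k,q\ge1$ such that every multiple of $q$ is a sum of at most $k$ elements of $A\cup(-A)$. After increasing $k$ we may then take $q=\gcd(A)$, since only finitely many further residue classes have to be reached. If the absolute values of the elements of $A$ form a basis, then $A$ is full.

\begin{proof}[Proof of Theorem~\ref{t:signed}]
Assume (1), so that $\G^\circ/\U$ is semisimple. We must show that $f(\Gamma)$ is full. Translating $f$ as in the proof of Theorem~\ref{t:main}, we may assume that $\G$ is connected and $f$ is non-constant on it.

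Let $V\subset\Q[\G]$ be spanned by the constants and the functions $x\mapsto f(axb)$ with $a,b\in\Gamma$. It is finite-dimensional and stable under left and right translation. If $\varphi\in V$ and $\varphi(1)=0$, there is an integer $D\ge1$ and an identity
\[
D\varphi(x)=\sum_{i=1}^s\pm\big(f(a_ixb_i)-f(a_ib_i)\big),\qquad a_i,b_i\in\Gamma.
\]
So it suffices to find an integer polynomial $\varphi\in V$ with $\varphi(1)=0$ such that $\varphi(\Gamma)$ is full. Let $V^\U$ be the subspace of $V$ fixed by right translation by $\U$.

Suppose first that $V^\U$ contains a non-constant function $\varphi$. We may take $\varphi$ to be an integer polynomial vanishing at $1$. As $\U$ is normal, the right translates of $\varphi$ lie in $V^\U$, on which $\G$ acts through $\G/\U$. Hence $\varphi(\Gamma)$ is full by Theorem~\ref{t:density} and Lemma~\ref{l:schnirelmann}.

Suppose next that $V^\U=\Q$. The unipotent group $\U$ fixes a non-zero vector of $V/\Q$. So there is a non-constant $\varphi\in V$ such that $\varphi(xu)-\varphi(x)$ is independent of $x$ for each $u\in\U$. Again we may take $\varphi$ to be an integer polynomial vanishing at $1$. For $a\in\Gamma$, the function $x\mapsto\varphi(ax)-\varphi(x)$ lies in $V^\U$, so it is constant. This says that $\varphi(ax)=\varphi(a)+\varphi(x)$. Thus $\varphi(\Gamma)$ is a non-zero subgroup of $\Z$, and is full.

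Conversely, assume that (1) fails. Then $\G^\circ$ has a non-trivial torus quotient over $\Q$. Let $\pi$ be a faithful $\Q$-representation of this torus, viewed as a representation of $\G^\circ$. As a subgroup of an arithmetic group, $\Gamma^\circ$ preserves a lattice in the space of $\pi$. So the eigenvalues of $\pi(\gamma)$, for $\gamma\in\Gamma^\circ$, are units in a splitting field of the torus. The function $\tr\pi$ is non-constant on $\G^\circ$ by linear independence of characters, so it takes infinitely many values on $\Gamma^\circ$.

For a suitable $D\ge1$ there is an integer polynomial $f$ equal to $D\tr\pi$ on $\G^\circ$ and to $0$ on the other components of $\G$. A sum of at most $k$ numbers $\pm f(\gamma)$ is then $D$ times a sum of at most $k\dim\pi$ units of a fixed number field. By a theorem of Jarden and Narkiewicz \cite{JN}, the positive integers that are sums of at most a given number of units of a given number field have density zero. So (2) fails.
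\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:H10}]
We first find an integer polynomial $f$ with $f(1)=0$ such that $f(\Gamma^\circ)$ is full. In each case below we subtract the value at $1$ and clear denominators.

If $\G^\circ$ is not solvable, take a non-constant regular function on its quotient by the radical, and apply Theorem~\ref{t:density} and Lemma~\ref{l:schnirelmann}. If $\G^\circ$ is solvable and not abelian, then $\Gamma^\circ$ contains a commutator $u\ne1$, which is unipotent. A suitable entry of the truncated logarithm series is then a non-zero linear function of $n$ at $u^n$. If $\G^\circ$ is abelian, it is the product of a torus and $\U\ne1$, and we take a non-zero $\Q$-homomorphism to the additive group.

Hence, for some $k,q\ge1$, the polynomial $P=\sum_{i=1}^k\big(f(x_i)-f(x_i')\big)$ satisfies $q\Z\subseteq P(\Gamma^{2k})\subseteq\Z$. Given $H\in\Z[t_1,\dots,t_s]$, let $P_1,\dots,P_s$ be copies of $P$ in disjoint sets of unknowns. Then $H$ has an integer zero if and only if
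\[
\prod_{0\le j_1,\dots,j_s<q}H(P_1+j_1,\dots,P_s+j_s)
\]
has a zero with all unknowns in $\Gamma$. The corollary follows from the unsolvability of Hilbert's tenth problem \cite{M}.
\end{proof}

\end{document}
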